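\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem*{notation}{Notation}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\rl}{\rho_{\mathrm{lin}}}
\newcommand{\ol}{\omega_{\mathrm{lin}}}
\newcommand{\step}[1]{\par\medskip\noindent{\em #1}\par\smallskip}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
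\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[The critical mass on product spaces]
{The critical mass for NLS ground states on product spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The NLS ground states on $\R^n\times M^k$ are euclidean solitons below a critical
mass and depend on the compact variable above it. We compare this mass with the one
at which the soliton becomes linearly unstable. A logarithmic Sobolev inequality on
$M$ defines a number $K(M)$, equal to $6k$ for the torus $\T^k$. When it is finite,
the two masses coincide for every $n$ and every power $\alpha\le 4/(n+C(M))$. For
large $n$ they separate at $\alpha=4/(n+K(M)+o(1))$, and beyond this value euclidean
and non-euclidean ground states coexist at the critical mass. On $\R\times\Sp^k$ we
compute the critical mass in an explicit range of powers.
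\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to locate the mass at which the ground states of
$$
i\partial_tu-\Delta_{x,y}u-u|u|^\alpha=0,\qquad (x,y)\in\R^n\times M,
\qquad 0<\alpha<\frac4{n+k},
$$
begin to depend on $y$. Here $M$ is a closed connected Riemannian manifold of
dimension $k\ge1$. Let $\cM^\rho$ be the set of minimizers of
$$
\cE(u)=\int_{\R^n\times M}\Big(\frac12|\nabla u|^2
-\frac{|u|^{2+\alpha}}{2+\alpha}\Big)dx\,d\vol
$$
under the constraint $\|u\|_{L^2(\R^n\times M)}=\rho$. Let $Q_\omega\in H^1(\R^n)$
be the positive radial solution of $-\Delta Q+\omega Q=Q^{1+\alpha}$, which is
unique by \cite{Kw}. We write $\cN^\rho$ for the set of functions
$e^{i\vartheta}Q_\omega(x+x_0)$, where $\omega$ is fixed by
$\vol(M)\|Q_\omega\|_{L^2(\R^n)}^2=\rho^2$.

Terracini, Tzvetkov and Visciglia \cite[Theorems 1.1, 1.3 and Appendix]{TTV} proved
that minimizing sequences are compact up to translations, that the minimal energy is
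continuous in $\rho$, and that for some $\rho^*\in(0,\infty)$
\begin{equation}\label{ttv}
\cM^\rho=\cN^\rho\ \hbox{ if }\rho<\rho^*,\qquad
\cM^\rho\cap\cN^\rho=\emptyset\ \hbox{ if }\rho>\rho^*.
\end{equation}
Their argument leaves two questions open:
\begin{itemize}
\item the value of $\rho^*$;
\item the nature of the ground states at $\rho=\rho^*$.
\end{itemize}

There is a natural candidate for $\rho^*$. The lowest eigenvalue of
$L_+=-\Delta_x+\omega-(1+\alpha)Q_\omega^\alpha$ has the form $-\nu\omega$, with
$\nu=\nu(n,\alpha)>0$. If $\lambda_1$ is the first positive eigenvalue of
$-\Delta_y$, the soliton acquires a transverse negative direction at
$$
\ol=\lambda_1/\nu,\qquad \rl^2=\vol(M)\|Q_{\ol}\|_{L^2(\R^n)}^2 .
$$
We denote by $E_1$ the real eigenspace of $\lambda_1$, and by $dy$ the volume
measure normalized to have total mass one. Our first statement is elementary.

\begin{thm}\label{soft}
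We have $\rho^*\le\rl$ and $\cN^{\rho^*}\subset\cM^{\rho^*}$. If $\rho^*<\rl$, then
$\cM^{\rho^*}$ also contains a function which depends on $y$. This is the case for
all $n$ and $\alpha$ when $\int Y^3dy\ne0$ for some $Y\in E_1$.
\end{thm}

The equality $\rho^*=\rl$ is a global property. To describe when it holds, set
$\Ent(\sigma^2)=\int\sigma^2\log\sigma^2dy$ and consider the inequality
\begin{equation}\label{LS}
\Ent(\sigma^2)\le\frac K2\log\Big(1+\frac4{K\lambda_1}\int|\nabla\sigma|^2dy\Big),
\quad\forall\sigma\in H^1(M),\ \int\sigma^2dy=1 .
\end{equation}
Its right hand side increases with $K$. Let $K(M)$ be the least $K\ge k$ for which
\eqref{LS} holds, with $K(M)=\infty$ if there is none. The next theorem is our main
result.

\begin{thm}\label{main}
{\rm(i)} For every $K>K(M)$ there exists $\alpha_0=\alpha_0(M,K)>0$ such that
\begin{equation}\label{sharp}
\rho^*=\rl\quad\hbox{and}\quad\cM^{\rho^*}=\cN^{\rho^*}
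\end{equation}
for all $n\ge1$ and all $0<\alpha\le\min\{\alpha_0,4/(n+K)\}$.

{\rm(ii)} For every $K\in(k,K(M))$ there exists $n_0$ such that $\rho^*<\rl$ for
all $n\ge n_0$ and all $4/(n+K)\le\alpha<4/(n+k)$.

In particular, $K(M)$ is finite if and only if there is $C(M)>k$ such that
\eqref{sharp} holds for all $n\ge1$ and all $0<\alpha\le4/(n+C(M))$.
\end{thm}

We next evaluate $K(M)$ for the unit sphere $\Sp^k$ and for
$\T^k=(\R/2\pi\mathbb Z)^k$.

\begin{thm}\label{values}
We have $K(M_1\times M_2)\le K(M_1)+K(M_2)$, and
$$
K(\T^k)=6k,\qquad
\frac{(k+2)(k+3)}{k+1}\le K(\Sp^k)\le\frac{4(k+2)^2}{4k-1}.
$$
\end{thm}

Thus on $\R^n\times\T$ the nature of the transition changes at
$\alpha=4/(n+6+o(1))$ as $n\to\infty$. The last theorem gives an explicit range
for $n=1$. It also shows that \eqref{sharp} does not extend to all
$\alpha<4/(n+k)$, even in low dimension.

\begin{thm}\label{explicit}
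{\rm(i)} On $\R\times\Sp^k$, $k\ge1$, \eqref{sharp} holds whenever
$0<\alpha\le4/\big(k+1+\frac{16}{k+3}\big)$. In this range
\begin{equation}\label{formula}
(\rho^*)^2=\vol(\Sp^k)\,
\frac{2\sqrt\pi\,\Gamma(\frac2\alpha)}{\alpha\,\Gamma(\frac2\alpha+\frac12)}
\Big(\frac{2+\alpha}2\Big)^{\frac2\alpha}
\Big(\frac{4k}{\alpha(\alpha+4)}\Big)^{\frac2\alpha-\frac12}.
\end{equation}

{\rm(ii)} On $\R\times\Sp^k$ and on $\R^n\times\T^k$, for all $n,k\ge1$, we have
$\rho^*<\rl$ when $\alpha$ is close enough to the upper end of the subcritical range.
\end{thm}

Let us compare these statements with earlier work. Thresholds like \eqref{ttv},
again without their value, were obtained for larger powers by Luo \cite{Luo} and by
Pierotti, Verzini and Yu \cite{PVY}. The latter ask what happens at the threshold,
and suggest that coexistence may occur depending on $\alpha$. Soave, Verzini and
Villata \cite{SVV} treat products with metric graphs, and identify the analogue of
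$\rl$ as the threshold for \emph{local} minimality. The bifurcation at $\ol$ on
$\R\times\T$ is studied in \cite{Ya,ABIK}.

The closest global result is due to Dolbeault, Esteban and Loss \cite{DEL}: on
$\R\times\Sp^k$ the only positive $H^1$ solutions with frequency $\omega\le\ol$ are
the translates of $Q_\omega$. It is restricted to $n=1$. It also does not determine
$\rho^*$, since a ground state with $\rho<\rl$ can have frequency above $\ol$. Our
proof of Theorem \ref{explicit}(i) starts from their integral identity and exploits
its remainder term. For related inequalities, symmetry breaking before linear
instability is found in \cite{DETT}, by a comparison with the euclidean problem
which we also use; see \cite{BD} for phase transitions on the sphere. The upper
bound on $K(\Sp^k)$ is a known improved Bakry--\'Emery inequality (see \cite{DE}).

The proof of Theorem \ref{main} needs estimates which are uniform in $n$, although
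$Q_\omega$ is not explicit. We borrow from Dolbeault, Esteban, Figalli, Frank and
Loss \cite{DEFFL} the idea of cutting a perturbation at a fixed height, and that of
passing from local to global stability along a path. The fourth order expansion in
a degenerate direction is in the spirit of Frank \cite{Fr}.

\begin{remark}
The constants $\alpha_0$ and $n_0$ are not explicit. For fixed $n$ an intermediate
interval of powers remains undecided, and we do not prove that the two regimes are
separated by a single value of $\alpha$.
\end{remark}

\begin{notation}
From now on integrals on $M$, including those in $\cE$, are taken with respect to
$dy$. We set
$$
p=2+\alpha,\quad D=4/\alpha,\quad N=D+2,\quad s=D-n>k,\quad \ell=s+2=N-n,
$$
so that $\alpha N=2p$ and $2/p=D/N$. We write $Q=Q_\omega$, $m_0=\int Q^2$ and
$A_0=\int Q^p$. The symbol $\av\cdot$ denotes the average, and $\|\cdot\|_a$ the
$L^a$ norm, for the probability measure $\mu=A_0^{-1}Q^p\,dx\,dy$. Finally
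$$
\cD_x(v)=\frac1{\alpha A_0}\int Q^2|\nabla_xv|^2,\qquad
\cD_y(v)=\frac1{\alpha A_0}\int Q^2|\nabla_yv|^2,
$$
$\cD=\cD_x+\cD_y$ and $q(v)=\cD(v)-\av{v^2}$.
\end{notation}

\section{Uniform estimates for the euclidean soliton}\label{eucl}

In this section all functions depend only on $x$, and $c,C$ are universal
constants. The Pohozaev identities read $\int|\nabla Q|^2=\frac nNA_0$ and
$\omega m_0=\frac\ell NA_0$. The function $Q$ is optimal for the
Gagliardo--Nirenberg inequality \cite{We}, and hence for the embedding of $H^1$,
with norm $(\int|\nabla f|^2+\omega f^2)^{1/2}$, into $L^p$. For $f=Qv$ this means
$\|v\|_p^2\le\|v\|_2^2+\alpha\cD_x(v)$. Linearization at $v=1$ and Jensen's
inequality give respectively
\begin{equation}\label{PL}
\av{v^2}-\av v^2\le\cD_x(v),\qquad
\av{v^2\log(v^2/\av{v^2})}\le p\,\cD_x(v).
\end{equation}
Let $\cL=-\alpha^{-1}Q^{-p}\dv(Q^2\nabla\,\cdot)$ be the operator associated with
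$\cD_x$, so that $L_+(Qv)=\alpha Q^{1+\alpha}(\cL-1)v$. With $r=|x|$, put
$$
\xi=-\frac{Q'}Q,\qquad \zeta=\frac{A_0}{m_0}Q^{-\alpha}-1,\qquad
\Theta=r\xi-\frac np,\qquad\theta=\frac{\nu\ell}{2p}.
$$
Let $Q\chi$ be the positive ground state of $L_+$, normalized by $\av\chi=1$. The
functions $\xi$ and $\chi$ are bounded. Integration by parts and the identity
$L_+(rQ'+\frac2\alpha Q)=-2\omega Q$ give $\av\zeta=\av\Theta=0$ and
\begin{equation}\label{ids}
\av{\zeta\Theta}=\frac nN,\qquad(\cL-1)\Theta=\frac\ell p\zeta,\qquad
(\cL-1)\chi=-\theta(1+\zeta)\chi .
\end{equation}

\begin{lem}\label{ode}
We have $r\xi'\le\xi$ and $1+\zeta\ge1/4$.
\end{lem}

\begin{proof}
Set $B=\xi'-\xi/r$. From $\xi'=\xi^2-\frac{n-1}r\xi+Q^\alpha-\omega$ we compute
\begin{align*}
(r^nQ^2B)'&=r^nQ^2\xi\,(2\xi/r-\alpha Q^\alpha),\\
\big(r^nQ^2(B+\tfrac\alpha2\xi^2)\big)'
&=\alpha r^nQ^2\xi\,\big(\tfrac\ell2\,\xi/r-\omega\big).
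\end{align*}
Both differentiated functions vanish at $0$ and at $\infty$. On a maximal interval
where $B>0$, the function $2\xi/r-\alpha Q^\alpha$ increases. There $r^nQ^2B$ cannot
first increase and then decrease, although it is positive and vanishes at both ends.
Hence $B\le0$, that is, $\xi/r$ is nonincreasing. The second identity now gives
$B+\frac\alpha2\xi^2\ge0$.

For $P=Q^{-\alpha/2}$ this says that $P'/r$ is nondecreasing. Thus
$P(r)-P(0)\le rP'(r)/2$, or $(Q/Q(0))^{\alpha/2}\ge1-\alpha r\xi/4$. We average
against $Q^2/m_0$ and use Cauchy--Schwarz to get
$(A_0/m_0)^{1/2}Q(0)^{-\alpha/2}\ge1-\alpha n/8\ge1/2$.
\end{proof}

\begin{lem}\label{conc}
Let $\alpha\le1/4$.

{\rm(a)} $\|\zeta\|_2^2\le Cn/N^2$, and the functions $N^2\zeta^2/n$ are uniformly
integrable with respect to $\mu$ as $n,\alpha$ vary.

{\rm(b)} $\theta\ge1$ and $\|\chi\|_6\le C$. As $\alpha\to0$ we have, uniformly in
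$n$, $\theta\to1$, $\cD_x(\chi)\to0$ and $\|\chi-1\|_4\to0$.
\end{lem}

\begin{proof}
We test the equation of $Q$ with $Q^{1-2\alpha}$. Since
$\av{Q^{-3\alpha}}\ge\av{Q^{-2\alpha}}\av{Q^{-\alpha}}$ and
$\omega\av{Q^{-\alpha}}=\ell/N$, we obtain
$$
\frac{1-2\alpha}\alpha\cD_x(Q^{-\alpha})
=\av{Q^{-2\alpha}}-\omega\av{Q^{-3\alpha}}\le\frac nN\av{Q^{-2\alpha}}.
$$
Therefore $\|\zeta\|_2^2\le\cD_x(\zeta)\le\frac{2\alpha n}N(1+\|\zeta\|_2^2)$, so
$\cD_x(\zeta)\le Cn/N^2$. Both claims in (a) follow from \eqref{PL}.

The Rayleigh quotient of $Q$ for $L_+$ gives $\theta\ge1$. Write $\chi=1+v$. By
\eqref{ids} and Lemma \ref{ode},
\begin{gather*}
\big(\cD_x(v)-\|v\|_2^2\big)+\theta\av{(1+\zeta)\chi^2}=1,\\
\av{(1+\zeta)\chi^2}\ge1-2\|\zeta\|_2\|v\|_2+\tfrac14\|v\|_2^2\ge1-4\|\zeta\|_2^2 .
\end{gather*}
The first bracket is nonnegative by \eqref{PL}. Hence $\|v\|_2\le8\|\zeta\|_2$, and
$\theta\to1$, $\cD_x(\chi)\to0$ as $\alpha\to0$. Testing the equation of $\chi$ with
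$\chi^{a-1}$ gives $\cD_x(\chi^{a/2})\le\frac{a^2}{4(a-1)}\av{\chi^a}$. As in Gross's
proof of hypercontractivity, \eqref{PL} then yields
$\frac d{da}\log\|\chi\|_a\le\frac p{4(a-1)}$ for $a\ge2$. This bounds $\|\chi\|_6$,
and the $L^4$ convergence follows by interpolation.
\end{proof}

\begin{lem}\label{gap}
Let $\alpha\le1/4$. If $v$ is radial, $Qv\in H^1$ and $\av v=0$, then
$$
q_0(v):=q(v)-\frac{\ell N}{pn}\av{\zeta v}^2\ge c\,\dist_{L^2(\mu)}(v,\R\Theta)^2 .
$$
\end{lem}

\begin{proof}
On radial functions $\cL$ has discrete spectrum $0<\tau_1<\tau_2<\dots$, and
$\tau_1\ge1$ by \eqref{PL}.

\step{First step: $\tau_1-1\ge\ell/(4N)$.}
A normalized eigenfunction $\phi$ for $\tau_1$ has mean zero and changes sign once.
Integrating its equation shows that it is monotone, say increasing. By Lemma
\ref{ode}, $\zeta'=\alpha\xi(1+\zeta)\ge\frac\alpha8\Theta'$. Chebyshev's inequality
for monotone functions gives $\av{\phi\zeta}\ge\frac\alpha8\av{\phi\Theta}$ and
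$\av{\phi\zeta}>0$. The claim follows from
$(\tau_1-1)\av{\phi\Theta}=\frac\ell p\av{\phi\zeta}$.

\step{Second step: $\tau_2\ge3/2$.}
Let $z=\int_0^rQ^{\alpha/2}$, $\beta=\frac{n-1}{N-1}$ and $H=r^\beta Q^{\alpha/2}$.
In the variable $z$, the density of $\mu$ is proportional to $H^{N-1}$, and
$\cD_x(v)=\alpha^{-1}\av{v_z^2}$. A computation gives
$-H_{zz}/H=\frac\alpha N+\frac\alpha2Q^{-\alpha}J$, where
$$
J=\xi^2-D\beta\frac\xi r+\frac2pQ^\alpha-\omega+\frac{D\beta(1-\beta)}{2r^2}.
$$
This is a Pohozaev function of the kind used in \cite{SW}. It satisfies
$$
(r^{N\beta}Q^2J)'=\beta r^{N\beta-3}Q^2
\Big(\frac D2(1-\beta)(N\beta-2)-2\omega r^2\Big).
$$
If $N\beta\le2$, then $r^{N\beta}Q^2J$ is nonincreasing and tends to $0$. If
$N\beta>2$, it vanishes at $0$ and $\infty$, and it first increases and then
decreases. In both cases $J\ge0$, so $-(\log H^{N-1})_{zz}\ge\alpha(N-1)/N$.

By Caffarelli's contraction theorem \cite{Ca}, the law of $z$ is the image of the
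Gaussian of variance $N/(\alpha(N-1))$ under a $1$-Lipschitz map. As in \cite{Mi},
the min-max principle compares $\cL$ with the Ornstein--Uhlenbeck operator, and
gives $\tau_2\ge2(N-1)/N$.

\step{Third step: conclusion.}
By \eqref{ids}, $q(\Theta)=\frac{\ell n}{pN}$ and
$q_0(v)=\min_{a\in\R}q(v-a\Theta)$. Moreover
$\|\Theta\|_2^2\ge\av{\zeta\Theta}^2/\|\zeta\|_2^2\ge cn$. By the first two steps,
$$
\dist(\phi,\R\Theta)^2=\frac{\dist(\Theta,\R\phi)^2}{\|\Theta\|_2^2}
\le\frac{2q(\Theta)}{\|\Theta\|_2^2}\le C\frac\ell N\le C(\tau_1-1).
$$
Writing $v-a\Theta=b\phi+\tilde v$ with $\tilde v\perp1,\phi$, we conclude that
$\dist(v,\R\Theta)^2\le Cb^2(\tau_1-1)+2\|\tilde v\|_2^2\le Cq(v-a\Theta)$.
\end{proof}

\section{An auxiliary inequality}

We first put the minimization problem in a scale invariant form. For
$0\ne u\in H^1(\R^n\times M)$ let
$$
m(u)=\frac{\int|u|^2}{m_0},\quad X(u)=\frac{\int|\nabla_xu|^2}{\int|\nabla Q|^2},
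\quad T(u)=\frac{\int|\nabla_yu|^2}{m_0},\quad A(u)=\frac{\int|u|^p}{A_0}.
$$
With $\kappa=\ell/(s\omega)$ we define
$$
\cF=X^{n/N}m^{2/N}(m+\kappa T)^{s/N},\qquad\Lambda=N\log\cF-D\log A,
$$
and $\cF(0)=0$. The functional $\Lambda$ is invariant under multiplication by
constants and under dilations in $x$. The sharp Gagliardo--Nirenberg inequality says
that $\Lambda(f)\ge0$ if $f$ does not depend on $y$. If $m(u)=1$, then
\begin{equation}\label{energy}
\frac{2N}{A_0}\big(\cE(u)-\cE(Q)\big)=nX+s(1+\kappa T)-DA .
\end{equation}
A mass preserving dilation in $x$ changes $(X,A)$ into $(aX,a^{n/D}A)$. The weighted
arithmetic-geometric mean inequality therefore shows two things:
\begin{itemize}
\item every ground state with the mass of $Q$ has $\Lambda\le0$;
\item $Q$ is not a ground state if $\Lambda$ takes a negative value.
\end{itemize}
We also record the identities
\begin{equation}\label{forms}
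\begin{gathered}
m(Qv)=\av{(1+\zeta)v^2},\qquad s\kappa\,T(Qv)=2p\,\cD_y(v),\\
nX(Qv)=2p\,\cD_x(v)+\av{(n-\ell\zeta)v^2}.
\end{gathered}
\end{equation}

In the rest of this section we fix $K>K_0:=K(M)$ and a sequence of parameters with
\begin{equation}\label{seq}
\alpha_j\to0,\qquad n_j\ge1,\qquad s_j\ge K,\qquad\omega_j=\ol(n_j,\alpha_j).
\end{equation}
We omit the index $j$. Limits are taken as $j\to\infty$, and constants do not depend
on $j$. The choice of $\omega$ gives
\begin{equation}\label{kappa}
s\kappa=\frac{2p\theta}{\lambda_1}\ge\frac4{\lambda_1},\qquad
\cD_y(v)=\frac\theta{\lambda_1}\av{(1+\zeta)|\nabla_yv|^2},
\end{equation}
and $\chi Y$ is in the kernel of $q$ for each $Y\in E_1$.

\begin{lem}\label{rough}
If $m(u)=1$ and $t=T(u)$, then
$$
\Lambda(u)\ge K\log\Big(1+\frac{4t}{K\lambda_1}\Big)-k\log(1+t)-C .
$$
In particular $\cF\ge e^{-C\alpha}A^{2/p}$ on $H^1(\R^n\times M)$.
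\end{lem}

\begin{proof}
Let $\sigma(y)^2=m_0^{-1}\int|u|^2dx$, so that $\int\sigma^2=1$ and
$\int|\nabla\sigma|^2\le t$. We apply in turn the Gagliardo--Nirenberg inequality for
fixed $y$, H\"older's and Jensen's inequalities, and the Gagliardo--Nirenberg
inequality on $M$:
$$
A^D\le X^n\Big(\int\sigma^{2+4/s}\Big)^s\le X^n\Big(\int\sigma^{2+4/k}\Big)^k
\le CX^n(1+t)^k .
$$
It remains to note that, by \eqref{kappa} and $s\ge K$,
\begin{equation}\label{sK}
s\log(1+\kappa t)\ge K\log\Big(1+\frac{4t}{K\lambda_1}\Big).
\end{equation}
Since $K>k$, $\Lambda$ is bounded below, which is the last assertion.
\end{proof}

\begin{lem}\label{quartic}
Let $Y\in E_1$ with $\int Y^2=1$, and let $Z\in H^1(M)$ be orthogonal to $1$ and to
$E_1$. Then $\int Y^3=0$ and, for all $\ep\in\R$,
$$
\mathcal Q(\ep,Z):=\int\Big(\frac{|\nabla Z|^2}{\lambda_1}-Z^2-\ep^2Y^2Z
+\frac{\ep^4Y^4}{12}\Big)dy+\Big(\frac14-\frac2{K_0}\Big)\ep^4\ge0 .
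$$
\end{lem}

\begin{proof}
By density we take $Z$ smooth. Insert the normalization of $1+\eta Y+\eta^2Z$ in
\eqref{LS} with constant $K_0$. The right side minus the left side equals
$-\frac23\eta^3\int Y^3+2\eta^4\mathcal Q(1,Z)+O(\eta^5)$. This gives the claims for
$\ep=1$, and the general case follows by homogeneity.
\end{proof}

The next proposition is the main step of the paper.

\begin{prop}\label{local}
Along the sequence \eqref{seq}, let $u=Q(1+g)\ge0$ be in $H^1$ and radial in $x$.
Assume that
$$
\av g=\av{g\Theta}=0,\qquad\|g\|_p\to0,\qquad
\delta:=\frac{\cF(u)-A(u)^{2/p}}\alpha\le o(1).
$$
Then $\delta\ge c\,\av{|g|^p}^2$ for large $j$.
\end{prop}

\begin{proof}
Fix $\gamma\in(0,1/2)$, to be chosen at the end; $c$ and $C$ will not depend on it.
Put $w=1+g$, $g_1=\min(g,\gamma)$, $g_2=(g-\gamma)_+$ and $\pi_\gamma=\mu\{g>\gamma\}$.

\step{First step: separation of $g_2$.}
Let $F=w^2-g_2^2=1+2g+g_1^2+2\gamma g_2$, $b=\av F$ and $\beta=\av{\zeta F}$. Since
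$\|F-1\|_2\to0$, we have $b\to1$ and $\beta=o(\sqrt n/N)$. By \eqref{forms}, the
values of $X$, $m$ and $m+\kappa T$ at $u$ exceed their values at $Qg_2$ by
$b(1+x_1)$, $b(1+x_2)$ and $b(1+x_3)$, where
$$
bx_1=\frac{2p\cD_x(g_1)-\ell\beta}n,\qquad bx_2=\beta,\qquad
bx_3=\beta+\frac{2p\cD_y(g_1)}s .
$$
Each $x_i$ is at least $-o(1)$. A weighted geometric mean is superadditive, so
\begin{gather*}
\cF(u)\ge\cF(Qg_2)+be^{\Sigma/N}\ge\cF(Qg_2)+b+b\Sigma/N,\\
\Sigma:=n\log(1+x_1)+2\log(1+x_2)+s\log(1+x_3).
\end{gather*}
Next we introduce
$$
\Psi(z)=\frac{z^p-z^2}\alpha,\qquad
\Phi(z)=\frac{\frac2p(z^p-1)-(z^2-1)}\alpha=\Psi(z)-\frac{z^p-1}p\ge0 .
$$
The number $a=\av{w^p}-1$ tends to $0$ and is at least $\frac p2\av{g^2}$. Expanding
$(1+a)^{2/p}$ to second order, we get
$$
A(u)^{2/p}\le b+\av{g_2^2}+\alpha\av{\Phi(w)}
-\alpha\big(\tfrac14-o(1)\big)\av{g_1^2}^2 .
$$
By Lemma \ref{rough}, $\cF(Qg_2)\ge e^{-C\alpha}\|g_2\|_p^2$. Since $\|g_2\|_p\to0$,
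this is at least $(1+2\alpha L)\av{g_2^p}$ for some sequence $L\to\infty$. Moreover,
for each $\eta\in(0,1)$,
$$
\Phi(1+\gamma+z)-\Phi(1+\gamma)\le\Psi(z)+C\eta+C_\eta z^p,\qquad\forall z>0 .
$$
For $z\le\eta$ this holds because $\Phi'$ is bounded on $[1,3]$ and
$\Psi(z)\ge z^2\log z$. For $z\ge\eta$ it holds because $\Phi\le\Psi$ on $[1,\infty)$
and $\Psi'(z)\le C(1+z)^p$. Collecting these estimates,
\begin{equation}\label{split}
\delta\ge\frac{b\Sigma}{2p}-\av{\Phi(1+g_1)}
+\big(\tfrac14-o(1)\big)\av{g_1^2}^2+L\av{g_2^p}-o(\pi_\gamma).
\end{equation}

\step{Second step: $\cD(g_1)\to0$.}
By \eqref{split}, $\Sigma\le o(1)$. Replacing $\cD_x(g_1),\cD_y(g_1)$ by their minima
$d_x,d_y$ with a small fixed number can only decrease $\Sigma$. The inequality
$\log(1+z)\ge z-z^2$ for $z\ge-1/2$ then gives
$$
b\Sigma\ge2p(d_x+d_y)-C(d_x^2+d_y^2)-o(1),
$$
because the terms linear in $\beta$ cancel and $N^2\beta^2/n\to0$. This proves the
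claim. Consequently $x_i\to0$, and
\begin{equation}\label{Sigma}
b\Sigma=2p\cD(g_1)-\big(\tfrac12+o(1)\big)
\big(n(bx_1)^2+2(bx_2)^2+s(bx_3)^2\big).
\end{equation}

\step{Third step: expansion to fourth order.}
Averages in $x$ are taken with the weight $Q^p/A_0$. Let $\ep Y$, with $\ep\ge0$ and
$\int Y^2=1$, be the projection on $E_1$ of the $x$-average of $g_1$. Set
$$
e=\ep\chi Y,\qquad h=g_1-e,\qquad\cR=\ep^4+\|h\|_2^2+\cD(h)+\av{g_2^p},
$$
so that $\cR\to0$. Markov's inequality gives $\pi_\gamma\le C_\gamma\cR$. Since
$z^2\le\alpha^2+2z^p$ for $z\ge0$, it follows that
\begin{equation}\label{g2}
\|g_2\|_2^2\le2\av{g_2^p}+o(\cR),\qquad\av h=-\av{g_2}=o(\sqrt\cR).
\end{equation}
By Lemma \ref{conc}, each of $\cD_x(g_1)$, $\cD_y(g_1)-\ep^2$ and $\av{g_1^2}-\ep^2$
is $o(\sqrt\cR)$. Since $\av{\zeta e}=0$, we can write
$$
\beta=2\av{\zeta h}+2(1+\gamma)\av{\zeta g_2}+\ep^2\av{\zeta(\chi^2-1)}
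+\av{\zeta(g_1^2-e^2)} .
$$
Here $|g_1^2-e^2|\le|h|\,(|g_1|+\min(|e|,1))+|e|^3$. The factor of $|h|$ and the
indicator function of $\{g>\gamma\}$ are bounded and tend to $0$ in measure. By
Cauchy--Schwarz and the uniform integrability in Lemma \ref{conc}, we obtain
$\beta=2\av{\zeta h}+o(\sqrt{n\cR}/N)$. Thus \eqref{Sigma} becomes
\begin{equation}\label{Sigma2}
\frac{b\Sigma}{2p}=\cD(g_1)-\frac{\ell N}{pn}\av{\zeta h}^2-\frac2s\ep^4+o(\cR).
\end{equation}

The function $R(z)=\Phi(1+z)-z^2$ satisfies
$R''(z)=2(1+\alpha)\frac{(1+z)^\alpha-1}\alpha\le4\gamma$ on $[-1,\gamma]$. We use
Taylor's formula at $e$ where $|e|\le\gamma$, and the boundedness of $R(g_1)$ where
$|e|>\gamma$. This gives, everywhere,
$$
R(g_1)\le\frac{1+\alpha}3e^3-\frac{1-\alpha^2}{12}e^4+(1+\alpha)e^2h+2\gamma h^2
+C_\gamma(|e|^5+|e|^3|h|).
$$
Write $h=h_0(x)+Z(y)+h_1(x,y)$, where $h_0$ is the $y$-average of $h$ and $Z$ is the
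$x$-average of $h-h_0$. Then $Z$ is orthogonal to $1$ and $E_1$, and $h_1$ has zero
average in each variable. By Lemma \ref{quartic}, $\av{e^3}=0$. Hence Lemma
\ref{conc}(b) and \eqref{g2} give
\begin{equation}\label{R}
\av{R(g_1)}\le\int\Big(\ep^2Y^2Z-\frac{\ep^4Y^4}{12}\Big)dy+2\gamma\cR+o(\cR).
\end{equation}

\step{Fourth step: coercivity.}
In $\cD_y(Z+h_1)$ the mixed term is
$\frac{2\theta}{\lambda_1}\av{\zeta\,\nabla Z\cdot\nabla_yh_1}$. It is
$o(\int|\nabla Z|^2+\cD_y(h_1))$, because $\|\zeta\|_2\to0$ and $1+\zeta\ge1/4$. So
$\cD(h)$ is comparable to $\cD(h_0)+\cD(h_1)+\int|\nabla Z|^2$, and
$$
q(g_1)=q(h)=q(h_0)+q(h_1)+\int\Big(\frac{|\nabla Z|^2}{\lambda_1}-Z^2\Big)dy+o(\cR).
$$
Together with \eqref{split}, \eqref{Sigma2} and \eqref{R}, this yields
$$
\delta\ge q_0(h_0)+q(h_1)+\mathcal Q(\ep,Z)+\Big(\frac2{K_0}-\frac2K\Big)\ep^4
+L\av{g_2^p}-(2\gamma+o(1))\cR .
$$
We estimate the first three terms.
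\begin{itemize}
\item We have $\av{h_0\Theta}=-\av{g_2\Theta}$ and
$\cD(h_0)\le q_0(h_0)+C\|h_0\|_2^2$. Lemma \ref{gap} and \eqref{g2} therefore give
$q_0(h_0)\ge c(\cD(h_0)+\|h_0\|_2^2)-C\av{g_2^p}-o(\cR)$.
\item By \eqref{PL} and \eqref{kappa}, $q(h_1)\ge\cD_y(h_1)\ge\frac14\|h_1\|_2^2$.
Hence $q(h_1)\ge c(\cD(h_1)+\|h_1\|_2^2)$.
\item $\mathcal Q\ge0$ by Lemma \ref{quartic}. Also
$\mathcal Q\ge c\int|\nabla Z|^2-C\ep^4$, because $Z\perp1,E_1$.
\end{itemize}
Since $K>K_0$ and $L\to\infty$, we obtain $\delta\ge(c-2\gamma-o(1))\cR$. We choose
$\gamma$ small and conclude by
$\av{|g|^p}\le C(\av{g_1^2}+\av{g_2^p})\le C\sqrt\cR$.
\end{proof}

To reach the setting of Proposition \ref{local} we use the overlap of a nonnegative
function $u\ne0$ with the dilates of $Q$:
$$
\cO(u)=\sup_{a>0}\frac{\av{w_a}}{\|w_a\|_p}\in(0,1],\qquad
w_a(x,y)=\frac{u(ax,y)}{Q(x)} .
$$
It is continuous on $L^p\setminus\{0\}$. The quotient tends to $0$ as $a\to0$ or
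$\infty$, so the supremum is attained. At a maximum point write
$w_a/\av{w_a}=1+g$. Moving the dilation onto $Q$ and differentiating in $a$, we find
$\av g=\av{g\Theta}=0$. Moreover $\cO^{-p}-1=\av{(1+g)^p-1-pg}$ is comparable to
$\av{g^2+|g|^p}$, uniformly for $2\le p\le3$.

Thus $\cO(u)\to1$ if and only if $\|g\|_p\to0$, and then $1-\cO(u)\le C\|g\|_p^2$.
It is also equivalent to ask that the $L^1$ distance from $u^p/\int u^p$ to the
dilates of $\mu$ tends to $0$. For sufficiency one uses
$a^{1/p}b^{1-1/p}\ge\min(a,b)$.

\begin{lem}\label{radial}
Along \eqref{seq}, let $f=f(x)\ge0$ be radial and nonincreasing, with
$\Lambda(f)\to0$. Then $\cO(f)\to1$.
\end{lem}

\begin{proof}
We first construct, for fixed $j$, a path starting from $f$. Let
$\|v\|_H^2=\int|\nabla v|^2+\omega v^2$. For $v=v(x)$ we have
$\cF(v)\le\|v\|_H^2/A_0$, with equality if $X(v)=m(v)$. After a dilation and a
multiplication we may assume $X(f)=m(f)$ and $\|f\|_H=1$.

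Let $\mathcal Tv$ be the multiple of $(-\Delta+\omega)^{-1}v^{p-1}$ of unit $H$ norm.
It maximizes $\tilde v\mapsto\int v^{p-1}\tilde v$ on the unit ball of $H$. Put
$f_i=\mathcal T^if$; these functions are radial and nonincreasing. Every $v$ in the
segment $[f_i,f_{i+1}]$ satisfies $\|v\|_H\le1$ and
$\int f_i^{p-1}v\ge\int f_i^p$, hence $\int v^p\ge\int f_i^p$. Therefore
$\Lambda\le\Lambda(f)$ on the polygonal path through the $f_i$.

A subsequence of $f_i$ converges in $L^p$ to some $f_\infty\neq0$, with
$\|f_\infty\|_H\le1$ and $\int(\mathcal Tf_\infty)^p=\int f_\infty^p$. The case of
equality in H\"older's inequality gives $\mathcal Tf_\infty=f_\infty$. By \cite{Kw},
$f_\infty$ is a multiple of $Q$. So $\cO$ takes every value in $[\cO(f),1)$ on the
path.

If the lemma fails, then along a subsequence we can choose a point of the path where
$1-\cO=\eta^{1/4}$, with $\eta=\Lambda(f)+1/j$. After the normalization described
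above, this point has $\delta\le C\eta$. Proposition \ref{local} gives
$\delta\ge c(1-\cO)^3=c\eta^{3/4}$, which is absurd.
\end{proof}

\section{Proof of Theorems \ref{soft} and \ref{main}}

We use some standard facts. If $u$ is a ground state, so is the symmetric decreasing
rearrangement in $x$ of $|u|$. Neither part of the Dirichlet integral increases under
this operation, so both are unchanged. To decide whether ground states depend on $y$,
we may therefore take them positive, radial and nonincreasing in $x$. They solve
$-\Delta u+\omega_uu=u^{p-1}$, and $\omega_u>0$ because $\cE(u)<0$. Positive $H^1$
solutions of this equation decay like $e^{-b|x|}$ for every $b<\sqrt{\omega_u}$. By
the Harnack and Schauder estimates they satisfy $|\nabla u|+|\nabla^2u|\le C_uu$.

\begin{proof}[Proof of Theorem \ref{soft}]
The continuity of the minimal energy gives $\cN^{\rho^*}\subset\cM^{\rho^*}$. For
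$0\ne Y\in E_1$, \eqref{forms} gives
$$
\Lambda\big(Q(1+\ep\chi Y)\big)=2p\,q(\chi Y)\,\ep^2
-D\binom p3\av{\chi^3Y^3}\,\ep^3+O(\ep^4),
$$
and $q(\chi Y)$ has the sign of $\lambda_1-\nu\omega$. So $Q$ is not a ground state
if $\omega>\ol$, nor if $\omega=\ol$ and $\int Y^3\ne0$. This proves $\rho^*\le\rl$,
with strict inequality in the second case.

Assume $\rho^*<\rl$, and let $\omega<\ol$ correspond to $\rho^*$. Take
$\rho_j\downarrow\rho^*$ and positive $u_j\in\cM^{\rho_j}$. Up to translations and a
subsequence, $u_j$ converges in $H^1$ to an element of $\cM^{\rho^*}$. Suppose that
the limit does not depend on $y$; we may then assume that it is $Q$. In this case
$\omega_{u_j}\to\omega$, and $u_j\to Q$ uniformly by elliptic regularity. Let
$\bar u_j$ be the $y$-average of $u_j$, and test the equation with
$v_j=u_j-\bar u_j$:
$$
\int|\nabla v_j|^2+\omega_{u_j}v_j^2=\int(u_j^{p-1}-\bar u_j^{p-1})v_j
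\le\int\big((1+\alpha)Q^\alpha+o(1)\big)v_j^2 .
$$
Hence $(\lambda_1-\nu\omega-o(1))\int v_j^2\le0$. So $v_j=0$ for large $j$, which
contradicts \eqref{ttv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We begin with (i). By \eqref{ttv} and Theorem \ref{soft}, it suffices to show that no
element of $\cM^{\rl}$ depends on $y$. If this fails for every $\alpha_0$, there are a
sequence \eqref{seq} and rearranged ground states $u$ with $m(u)=1$ and $t=T(u)>0$.

We have $\Lambda(u)\le0$, so $t\le C$ by Lemma \ref{rough}. Since $u$ is critical
under dilations, \eqref{energy} gives $X(u)=A(u)\ge1+\kappa t$. Consider the
probability densities $\varrho_p=u^p/\int u^p$ and $\varrho_2=u^2/m_0$. The
constrained second variation in the direction $u\varphi$ is nonnegative. For
Lipschitz $\varphi$ with $\int\varphi\varrho_2=0$, this reads
\begin{equation}\label{second}
\int\varphi^2\varrho_p\le\frac1{\alpha A_0A(u)}\int u^2|\nabla\varphi|^2 .
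\end{equation}

\step{First step: $\varrho_p-\varrho_2\to0$ in $L^1$.}
Take for $\varphi$ the function $\log(\varrho_p/\varrho_2)$ minus its
$\varrho_2$-average, so that $\nabla\varphi=\alpha\nabla u/u$. The right side of
\eqref{second} is $\alpha(nX+s\kappa t)/(NA)\le\alpha$. Hence
$\int(\varrho_p-\varrho_2)\log(\varrho_p/\varrho_2)=\int\varphi\varrho_p\le\sqrt\alpha$,
and Pinsker's inequality applies.

\step{Second step: comparison with a function of $x$.}
Let $f=(\int u^2dy)^{1/2}$, $\sigma=u/f$, and
$$
I_p=\int\varrho_p\log\sigma,\qquad I_2=\int\varrho_2\log\sigma,\qquad
G=n\log\frac{X(u)}{X(f)} .
$$
We have $\int|\nabla_xu|^2=\int|\nabla f|^2+\int u^2|\nabla_x\log\sigma|^2$, so
$G\ge0$. By Jensen's inequality,
$1\ge A(f)/A(u)=\int\sigma^{-\alpha}\varrho_p\ge e^{-\alpha I_p}$. Thus
$\Lambda(u)\le0$ implies
\begin{equation}\label{comp}
\Lambda(f)+G+s\log(1+\kappa t)\le4I_p .
\end{equation}
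On the other hand, \eqref{LS} for each $x$ and Jensen's inequality give
\begin{equation}\label{I2}
0\le4I_2\le K_0\log\Big(1+\frac{4t}{K_0\lambda_1}\Big).
\end{equation}

\step{Third step: $t\to0$ and $\Lambda(f)\to0$.}
We apply \eqref{second} to $\log\sigma-I_2$, and then use \eqref{comp}:
$$
(I_p-I_2)^2\le\int(\log\sigma-I_2)^2\varrho_p\le\frac{G+s\kappa t}{2p}\le I_p+C .
$$
So $I_p$ and $\int\varrho_p\log^2\sigma$ are bounded. Truncate $\log\sigma$ at the
levels $\pm a$ and use the first step, recalling that $\varrho_2=\sigma^2f^2/m_0$.
We get
$$
I_p\le I_2+\frac Ca+\sup_{0<z<e^{-a}}z^2|\log z|+o(1)
$$
for each fixed $a>0$. Hence $I_p\le I_2+o(1)$. Combining \eqref{sK}, \eqref{comp} and
\eqref{I2},
$$
\Lambda(f)+K\log\Big(1+\frac{4t}{K\lambda_1}\Big)
-K_0\log\Big(1+\frac{4t}{K_0\lambda_1}\Big)\le o(1).
$$
The claim follows, since $\Lambda(f)\ge0$ and $K>K_0$.

\step{Fourth step: conclusion.}
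Write $\approx$ when the $L^1$ distance tends to $0$. The relative entropy of
$\varrho_p$ with respect to the density $f^\alpha u^2/\int f^p$ is
$\alpha I_p+\log(A(f)/A(u))\le\alpha I_p\to0$. By Pinsker's inequality and the first
step, $f^\alpha u^2/\int f^p\approx\varrho_2$. Integration in $y$ gives
$f^p/\int f^p\approx f^2/m_0$. Since $t\to0$, the Poincar\'e inequality on $M$ gives
$\varrho_2\approx f^2/m_0$. Therefore $\varrho_p\approx f^p/\int f^p$.

By Lemma \ref{radial}, $\cO(f)\to1$, and so $\cO(u)\to1$. After a dilation and a
multiplication, $u$ satisfies the assumptions of Proposition \ref{local} with
$\delta\le0$. Hence $g=0$ for large $j$, which contradicts $t>0$. This proves (i).

\medskip
For (ii), fix a smooth normalized $\sigma$ which violates \eqref{LS} with constant
$K$, and let $t=\int|\nabla\sigma|^2$. Jensen's inequality gives
$D\log\int|\sigma|^p\ge2\Ent(\sigma^2)$. If $\omega=\ol$ and $s\le K$, then
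$$
\Lambda(Q\sigma)=s\log(1+\kappa t)-D\log\int|\sigma|^p
\le K\log\Big(1+\frac{2p\theta t}{K\lambda_1}\Big)-2\Ent(\sigma^2).
$$
As $n\to\infty$ we have $\alpha\to0$, so $2p\theta\to4$ by Lemma \ref{conc}. The right
side is then negative, so $Q_{\ol}$ is not a ground state and $\rho^*<\rl$. The last
assertion of the theorem follows from (i), with $C(M)=\max\{K,4/\alpha_0\}$, and from
(ii).
\end{proof}

\section{Proof of Theorem \ref{values}}

\subsection{Products and lower bounds}
On $M_1\times M_2$ the first eigenvalue is the smaller of the two. Let $t_i$ be the
part of $\int|\nabla\sigma|^2$ along $M_i$, and let $K_i=K(M_i)$ be finite. The
subadditivity of the entropy and Jensen's inequality give
$$
\Ent(\sigma^2)\le\sum_i\frac{K_i}2\log\Big(1+\frac{4t_i}{K_i\lambda_1}\Big)
\le\frac{K_1+K_2}2\log\Big(1+\frac{4(t_1+t_2)}{(K_1+K_2)\lambda_1}\Big).
$$
Testing with $\sigma(y_1)\cdots\sigma(y_k)$, we deduce that $K(\T^k)=kK(\T)$.

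On $\Sp^k$ we apply Lemma \ref{quartic} with $Y=\sqrt{k+1}\,y_1$, $\ep=1$ and
$Z=\frac k{2(k+2)}(Y^2-1)$. Here $-\Delta Z=2(k+1)Z$ and
$\int Y^4=\frac{3(k+1)}{k+3}$. The result is
$K(\Sp^k)\ge(k+2)(k+3)/(k+1)$. In particular $K(\T)\ge6$.

\subsection{Upper bounds}
For $\lambda>0$ let $\mathcal H(\lambda)$ be the maximum of
$\Ent(\sigma^2)-2t/\lambda$, where $\int\sigma^2=1$ and $t=\int|\nabla\sigma|^2$. It
is attained at a smooth positive function \cite{Ro}. For such a maximizer
$\phi=\log\sigma$ solves
\begin{equation}\label{logeq}
\Delta\phi+|\nabla\phi|^2+\lambda\phi=\hbox{const}.
\end{equation}
To prove \eqref{LS} it suffices to show that nonconstant maximizers satisfy
\begin{equation}\label{crit}
\lambda\ge\lambda_1+4t/K .
\end{equation}
Indeed, $\mathcal H$ is convex in $1/\lambda$. By \eqref{crit} it vanishes for
$\lambda\le\lambda_1$, and
$\mathcal H'=2t/\lambda^2\le K(\lambda-\lambda_1)/(2\lambda^2)$ for a.e.
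$\lambda>\lambda_1$. Thus
$\mathcal H(\lambda)\le\frac K2(\log\frac\lambda{\lambda_1}+\frac{\lambda_1}\lambda-1)$.
For an arbitrary $\sigma$, the choice $\lambda=\lambda_1+4t/K$ now gives \eqref{LS}.

On $\Sp^k$, Bochner's formula and \eqref{logeq} give
$\lambda t=\int\sigma^2(|\nabla^2\phi|^2+(k-1)|\nabla\phi|^2)$. By \eqref{loglimit}
in the appendix, this is at least $kt+\frac{4k-1}{(k+2)^2}t^2$. So \eqref{crit}
holds with $K=4(k+2)^2/(4k-1)$.

It remains to prove \eqref{crit} on $\T$ with $K=6$. The function $z=\phi'$ solves
$z''+2zz'+\lambda z=0$. Hence $F=\sigma^{2/3}z$, which has mean zero, solves
$-F''=(\lambda-\frac49z^2)F$. Wirtinger's inequality gives
\begin{equation}\label{wirt}
\lambda-1\ge\frac49\,\frac{\int\sigma^{4/3}z^4}{\int\sigma^{4/3}z^2},
\end{equation}
and we must show that the last quotient is at least $\frac32t$.

The function $(1+2z'/\lambda)\sigma^2$ is constant, and it is positive because $z'$
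has mean zero. Put $e^\psi=1+2z'/\lambda$ and $V(\psi)=e^\psi-1-\psi$. Then
$\psi'=-2z$, and $2z^2/\lambda+V(\psi)$ is a constant $E>0$. The two solutions of
$V(\psi)=v$ are $\psi_\pm=\log(d/\sinh d)\pm d$, where $d>0$ is related to $v$ by
$$
v(0)=0,\qquad v'(d)=d(1-L^2),\qquad L=\coth d-1/d .
$$
The function $L$ is increasing, and $0<L<\min(d,1)$. Changing variables, we find
\begin{gather*}
\int\sigma^{2a}z^{2i}dy=C_a\Big(\frac\lambda2\Big)^iM_i^a(E),\qquad
M_i^a(E)=\int_0^E(E-v)^{i-\frac12}v^{-\frac12}w_a(v)\,dv,\\
w_a=\sqrt v\,\frac{\partial}{\partial v}\int_{\psi_-}^{\psi_+}e^{-a\psi}d\psi
=\frac{2\sqrt v}{d(1-L^2)}\Big(\frac{\sinh d}d\Big)^a(\cosh ad+L\sinh ad),
\end{gather*}
where $C_a>0$ does not depend on $i$.

If $L=\tanh l$, then
$w_1/w_{2/3}=(\sinh d/d)^{1/3}\cosh(d+l)/\cosh(\frac23d+l)$, which increases with $d$.
By Chebyshev's inequality, $M_2^{2/3}/M_1^{2/3}\ge M_2^1/M_1^1$.

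The function $w_1$ is increasing as well. Indeed $v\le d^2/2$, so that
$$
\big(\log(\sqrt v/d)\big)'\ge-L^2/d\ge-L=-\big(\log(\sinh d/d)\big)',
$$
and the remaining factors increase. Hence $M_0^1$ increases with $E$. Since
$(M_1^1)'=\frac12M_0^1$ and $(M_2^1)'=\frac32M_1^1$, we get
$(M_1^1)^2=\int_0^EM_0^1M_1^1\le\frac23M_0^1M_2^1$. The quotient in \eqref{wirt} is
therefore at least $\frac32\cdot\frac\lambda2M_1^1/M_0^1=\frac32t$. \qed

\section{Proof of Theorem \ref{explicit}}

For $n=1$ we have
$Q^\alpha=\frac p2\omega\cosh^{-2}(\frac\alpha2\sqrt\omega\,x)$, and the ground state
of $L_+$ is $Q^{p/2}$. On $\R\times\Sp^k$ this gives
$\alpha\ol=\frac{4k}{\alpha+4}=k\frac{N-2}{N-1}$, and $\rl^2$ is the right side of
\eqref{formula}.

\subsection{The explicit range}
The assumption of (i) is $N\ge k+3+\frac{16}{k+3}$, and it implies $N\ge8$. For
$\omega>0$ let $S(\omega)$ be the minimum of
$\int(|\nabla u|^2+\omega u^2)/(\int|u|^p)^{2/p}$. By rearrangement and compactness it
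is attained at a positive function which is even in $x$. Let $u$ be any such
minimizer, normalized so that $-\Delta u+\omega u=u^{p-1}$. In this subsection we
write
$$
A(\omega)=\int u^p=S(\omega)^{N/2},\qquad m=\int u^2,\qquad
t=\frac1m\int|\nabla_yu|^2 .
$$
The Pohozaev identity in $x$ gives $(\omega+t)m=\frac{N-1}NA$. We set
$a=\frac\alpha2\sqrt\omega$, $\varphi=\cosh ax$, $W=\varphi u^{2-\alpha/2}$ and
$G=|\nabla_y\log u|^2$.

\step{First step: with $c_N$ as in Lemma \ref{sphere},
\begin{equation}\label{obata}
\int G^2W\le\Gamma\int GW,\qquad\Gamma:=\frac{N-2}{c_N}(\omega-\ol).
\end{equation}}
The positivity of $c_N$ is checked in the third step. We derive the identity of
\cite{DEL} in the form we need. The function $P=u^{-\alpha/2}$ solves
$P\Delta P-\frac N2|\nabla P|^2+\frac{N-2}2a^2P^2=\frac\alpha2$. Let
$H=\nabla^2P-a^2P\,dx^2$ and $B=H-\frac{\tr H}N\mathrm{Id}$. The gradient of the
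equation and the Ricci identity give respectively
$$
B\nabla P=\frac PN\nabla\tr H+a^2P\nabla_yP,\qquad
\dv B=\frac{N-1}N\nabla\tr H+(k-1+a^2)\nabla_yP .
$$
Hence $\dv(P^{1-N}B)=(k-1-\alpha\omega)P^{1-N}\nabla_yP$. We integrate this against
the field $\varphi\nabla P-P\nabla\varphi$, whose symmetrized derivative is
$\varphi H$. The boundary terms are $O(W)$ and vanish at infinity, so
$$
\int\varphi P^{1-N}\Big(|H|^2-\frac{(\tr H)^2}N
+(k-1-\alpha\omega)|\nabla_yP|^2\Big)=0 .
$$
Minimizing over $H_{xx}$ shows that
$|H|^2-\frac1N(\tr H)^2\ge|\nabla_y^2P|^2-\frac1{N-1}(\Delta_yP)^2$. Lemma
\ref{sphere} now gives \eqref{obata}. In particular $t=0$ if $\omega\le\ol$.

\step{Second step: if $\omega>\ol$, then $t\le\Xi\Gamma$, where
$\Xi=\frac{N(N-2)^2}{(N-1)(N-3)(N-4)}$.}
Let $\psi=\sinh ax$, which is odd. The second variation at $u$ gives
$\alpha\int u^p\psi^2\le a^2\int u^2\varphi^2$. Testing the equation with $u\psi^2$,
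we get
$$
\omega\int u^2\psi^2\le\int u^p\psi^2+a^2\int u^2\varphi^2
\le\omega\,\frac{\alpha+\alpha^2}4\int u^2\varphi^2 .
$$
Since $1-\frac{\alpha+\alpha^2}4\ge(1-\frac\alpha4)^2$ for $\alpha\le\frac45$, it
follows that $\int u^2\varphi^2\le(\frac{N-2}{N-3})^2m$.

Next we test the equation with $\varphi u^{1-\alpha/2}$. Using
$\frac{a^2}{2-\alpha/2}\le\frac\alpha2\omega$, we obtain
$$
\frac{N-4}{N-2}\int(\omega+G)W\le\int\varphi u^{2+\alpha/2}
\le\frac{N-2}{N-3}\sqrt{mA}.
$$
By \eqref{obata} and Cauchy--Schwarz, $\int GW\le\Gamma\int W$. Equivalently,
$\int GW\le\frac\Gamma{\omega+\Gamma}\int(\omega+G)W$. Therefore
$$
(tm)^2\le\int G^2W\int\frac{u^{2+\alpha/2}}\varphi
\le\frac{\Gamma^2}{\omega+\Gamma}\,\frac{(N-2)^2}{(N-3)(N-4)}\,mA .
$$
This says that $\frac{t^2}{\omega+t}\le\Xi\frac{\Gamma^2}{\omega+\Gamma}$. The claim
follows because $\Xi\ge1$.

\step{Third step: if $\omega>\ol$, then $t<\frac{N-3}2(\omega-\ol)$.}
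Since $(N-2)^3(N-5)<(N-1)(N-3)^2(N-4)$, it suffices to prove
$c_N\ge\frac{2N}{N-5}$. For fixed $k$ both factors defining $c_N$ increase with $N$
in our range, while $\frac{2N}{N-5}$ decreases. So we may take
$N=k+3+\frac{16}{k+3}$. After bounding $\frac{N-1}{N-2}$ by $\frac76$, and with
$i=k-1$, the inequality reduces to
$$
21(i+12)^2(i^2+3i+12)\le16(i+3)(i^2+8i+32)(i^2+2i+24).
$$
The difference of the two sides is
$16i^5+187i^4+1065i^3+2764i^2+9456i+576>0$.

\step{Fourth step: conclusion.}
We use the duality between action and energy (compare \cite{DST}). The function $S$
is concave. At its points of differentiability $A'=\frac N2m$, that is,
$A'/A=\frac{N-1}{2(\omega+t)}$. Let $m_0=\int Q_{\ol}^2$. For $\omega\le\ol$, $A$ is a
multiple of $\omega^{(N-1)/2}$. For $\omega>\ol$ we integrate using the third step. In
both cases
$$
A(\omega)>A(\ol)\Big(1+\frac{N-1}2\,\frac{\omega-\ol}{\ol}\Big)
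=A(\ol)+\frac N2m_0(\omega-\ol),\quad\forall\omega\ne\ol .
$$
Now let $v\in\cM^{\rl}$ be rearranged, with frequency $\omega$. Then
$$
\cE(Q_{\ol})\ge\cE(v)=\frac1N\int v^p-\frac\omega2m_0
\ge\frac{A(\omega)}N-\frac\omega2m_0\ge\cE(Q_{\ol}).
$$
Equality holds throughout. So $\omega=\ol$ and $v$ is a minimizer for $S(\ol)$. By the
first step $v$ does not depend on $y$, which proves (i).

\subsection{Powers close to the endpoint}
We first consider $\R\times\Sp^k$, with $d=k+1$ and $\alpha=4/d$. On $\R^d$ the
function $U=(1+|z|^2)^{-d/2}$ satisfies
$$
\int U^2=\frac{\pi^{d/2}\Gamma(d/2)}{\Gamma(d)},\qquad
\int|\nabla U|^2=\frac{d^3}{d+2}\int U^p .
$$
A multiple of $U$ therefore has negative energy as soon as its squared $L^2$ norm
exceeds $d^d\int U^2$. The duplication formula and Bernoulli's inequality give
$$
\Big(\frac{\rl^2}{d^d\int U^2}\Big)^2
=\Big(1-\frac2{d(d+1)}\Big)^d\,\frac{d+1}{d-1}>1 .
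$$
We cut off such a multiple and concentrate it in normal coordinates. This produces
functions on $\R\times\Sp^k$ of norm $\rl$ and arbitrarily negative energy. By
continuity in $\alpha$, $Q_{\ol}$ is not a ground state for $\alpha$ slightly below
$4/d$.

We turn to $\R^n\times\T^k$. For $\psi=Q\chi$, the arithmetic-geometric mean, H\"older
and Gagliardo--Nirenberg inequalities give
$$
(1+\nu)^{\ell/N}\cF(\psi)\le\frac1{A_0}\int\big(|\nabla\psi|^2+(1+\nu)\omega\psi^2\big)
=(1+\alpha)\av{\chi^2}\le(1+\alpha)\cF(\psi).
$$
Thus $\nu\le\bar\nu:=(1+\alpha)^{N/\ell}-1$. At $\omega=\ol$ and for normalized
$\sigma\ge0$ we get
$$
\Lambda(Q\sigma)\le s\log\Big(1+\frac{\ell\bar\nu}s\int|\nabla\sigma|^2\Big)
-D\log\int\sigma^p .
$$
The right side is continuous in $\alpha$, so it suffices to make it negative for
$s=k$. Take for $\sigma$ a normalized cut-off of $e^{-|y|^2/(4\ep)}$. As $\ep\to0$ the
right side tends to $k\log\big(\ell\bar\nu\,(1+\frac\alpha2)^{2/\alpha}/(8\pi)\big)$.

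Now $\ell=k+2\ge3$, the function $\ell(b^{1/\ell}-1)$ decreases with $\ell$, and
$(1+\alpha)^N$ increases with $\alpha$. If $\alpha\le1$, then $(1+\alpha)^N\le64$, so
$\ell\bar\nu(1+\frac\alpha2)^{2/\alpha}\le9e<8\pi$. If $1<\alpha\le2$, then
$(1+\alpha)^N\le81$, and the same quantity is less than $10\cdot\frac94<8\pi$. This
proves (ii). \qed

\section{Appendix}

We include the proof of the integral inequality on the sphere used above. It is the
Bakry--\'Emery type estimate of \cite{DEL}, with the quartic term kept explicit.

\begin{lem}\label{sphere}
Let $N>k+2$, $e=N-1-k$ and
$$
c_N=\frac e{k+2}\Big(N-\frac{9e(N-1)}{4(k+2)(N-2)}\Big).
$$
For every smooth $P>0$ on $\Sp^k$,
\begin{multline*}
\int P^{1-N}\Big(|\nabla^2P|^2+(k-1)|\nabla P|^2-\frac{(\Delta P)^2}{N-1}\Big)\\
\ge k\,\frac{N-2}{N-1}\int P^{1-N}|\nabla P|^2+c_N\int P^{-1-N}|\nabla P|^4 .
\end{multline*}
\end{lem}

\begin{proof}
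For $k=1$ we have $c_N=(N-2)(N+3)/12$. The claim is then Wirtinger's inequality for
$(P^{(3-N)/2})'$, combined with
$\int P^{-N}P''(P')^2=\frac N3\int P^{-1-N}(P')^4$.

Let $k\ge2$, and write $[F]=\int FP^{3-N}$. Let $U$ and $V$ be the traceless parts of
$\nabla^2P/P$ and $dP\otimes dP/P^2$. Put $b=\Delta P/P$ and $G=|\nabla P|^2/P^2$, so
that $|V|^2=\frac{k-1}kG^2$. We integrate the divergences of
$P^{-N}|\nabla P|^2\nabla P$ and of $P^{1-N}(\nabla^2P\nabla P-\Delta P\nabla P)$:
\begin{gather*}
\Big[\frac{k+2}kbG+2U\cdot V-NG^2\Big]=0,\\
\Big[|U|^2+(k-1)G-\frac{k-1}kb^2-(N-1)\Big(U\cdot V-\frac{k-1}kbG\Big)\Big]=0 .
\end{gather*}
The left side in the lemma is $[\,|U|^2+(k-1)G+\frac e{k(N-1)}b^2]$. After eliminating
$[b^2]$ and $[bG]$, it becomes
$$
\Big[\frac{k(N-2)}{(k-1)(N-1)}\big(|U|^2+(k-1)G\big)
+\frac e{k+2}\Big(NG^2-\frac{3k}{k-1}U\cdot V\Big)\Big].
$$
We conclude by completing the square in $U$.
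\end{proof}

Finally, take $\sigma=e^\phi$ and $P=\sigma^{-2/(N-3)}$. Multiplying by $(N-3)^2/4$ and
letting $N\to\infty$, we obtain
\begin{equation}\label{loglimit}
\int\sigma^2\big(|\nabla^2\phi|^2+(k-1)|\nabla\phi|^2\big)
\ge\int\sigma^2\Big(k|\nabla\phi|^2+\frac{4k-1}{(k+2)^2}|\nabla\phi|^4\Big).
\end{equation}

\end{document}
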